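\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dm}{\,\d\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ext}{\mathscr{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[The free boundary of the fractional obstacle problem: a short proof]
{A short proof of the structure theorems for the free boundary
in the fractional obstacle problem}
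\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Focardi and Spadaro on the free
boundary of the fractional obstacle problem in $\R^{n+1}$. For an analytic
obstacle they state that
\begin{itemize}
\item[(i)] the free boundary has finite $(n-1)$-dimensional Minkowski content,
\item[(ii)] it is $(n-1)$-rectifiable,
\item[(iii)] outside a set of dimension at most $n-2$, the frequency is that of
a two-dimensional solution.
\end{itemize}
For an obstacle of class $C^{k+1}$, $k\ge2$, (ii) and (iii) hold for the points
of contact of order less than $k+1$. We use no Reifenberg theorem and no
rectifiability criterion involving $\beta$-numbers. Instead, Green's identity
for the derivatives of the solution shows that the approximate tangent plane
turns at a rate which is quadratic in the deviation from homogeneity. This
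produces Lipschitz graphs directly.
\end{abstract}

\maketitle

\section{Introduction}

Optimal stopping of stable jump processes and the Signorini contact problem both
lead to the obstacle problem for the fractional Laplacian. Given $s\in(0,1)$ and
a continuous function $\varphi:\R^n\to\R$ that decays at infinity, one minimizes
the $H^s$ seminorm among the functions lying above $\varphi$. By the extension
theorem of Caffarelli and Silvestre \cite{CS07}, this is a local problem in one
more variable. Write $x=(x',y)\in\R^n\times\R$, identify $\R^n$ with $\{y=0\}$,
and set
\[
a:=1-2s,\qquad \d\m:=|y|^a\,\d x,\qquad L_a:=\operatorname{div}(|y|^a\nabla\,\cdot\,).
\]
The extension $u$ of the minimizer is even in $y$, minimizes
$\int|\nabla u|^2\dm$ under the constraint $u\ge\varphi$ on $\R^n$, and solves
\begin{equation}\label{e:pb}
u\ge\varphi\ \text{ on }\R^n,\qquad L_au\le0,\qquad
L_au=0\ \text{ outside }\Lambda:=\{x\in\R^n:u=\varphi\}.
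\end{equation}
The free boundary $\Gamma$ is the boundary of the contact set $\Lambda$ in $\R^n$.

To describe $u$ near $\Gamma$ one subtracts an extension of the obstacle. If
$\psi$ is a polynomial or an analytic function on $\R^n$, its even
$L_a$-harmonic extension is
\begin{equation}\label{e:ext}
\Ext[\psi](x',y):=\sum_{j\ge0}c_j\,y^{2j}\,\triangle^j\psi(x'),\qquad
c_0:=1,\quad c_j:=-\frac{c_{j-1}}{4j(j-s)} .
\end{equation}
For $p\in\Gamma$ set $u_p:=u-\Ext[\varphi]$ if $\varphi$ is analytic, and
$u_p:=u-\varphi+T_p-\Ext[T_p]$ if $\varphi\in C^{k+1}$, where $T_p$ is the Taylor
polynomial of $\varphi$ of order $k$ at $p$. The \emph{blow-ups} at $p$ are the
subsequential limits as $r\downarrow0$ of the functions $u_p(p+r\,\cdot)$,
normalized in $L^2(\de B_1,|y|^a\cH^n)$. At the points considered below they are
homogeneous of a common degree $\lambda(p)$, the \emph{frequency}. Some values of
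the frequency are understood pointwise.
\begin{itemize}
\item[(i)] The regular points, where $\lambda=1+s$, form a $C^{1,\alpha}$
hypersurface of $\R^n$ \cite{ACS08,CSS08}.
\item[(ii)] The singular points, where $\lambda=2m$, lie on countably many $C^1$
manifolds of dimension at most $n-1$ \cite{GP09,GR19}. The same holds for
$\lambda=2m+2s$ \cite{CC24}.
\end{itemize}
The free boundary as a whole was described by Focardi and Spadaro, first for
$\varphi=0$ \cite{FS18} and then for general obstacles \cite{FS22}. This note
gives a new proof of the two theorems of \cite{FS22}. Let
\[
\cF:=\{2m,\ 2m-1+s,\ 2m+2s\ :\ m=1,2,\dots\}.
\]
We call a set \emph{$(n-1)$-rectifiable} if countably many $(n-1)$-dimensional
$C^1$ submanifolds of $\R^n$ cover $\cH^{n-1}$-almost all of it. A set of
negative dimension is empty.

\begin{theorem}\label{t:analytic}
Let $u$ be as above. Suppose that $\{\varphi>0\}$ is nonempty and bounded, and
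that $\varphi$ is real analytic in this set. Then:
\begin{itemize}
\item[(i)] there is $C>0$ such that, for all $r\in(0,1)$, the
$r$-neighbourhood of $\Gamma$ in $\R^{n+1}$ has volume at most $Cr^2$;
\item[(ii)] $\Gamma$ is $(n-1)$-rectifiable;
\item[(iii)] $\lambda(p)\in\cF$ for all $p\in\Gamma$ outside a set of Hausdorff
dimension at most $n-2$.
\end{itemize}
\end{theorem}

The assumption $\{\varphi>0\}\neq\emptyset$ is tacit in \cite{FS22}; without it
$u\equiv0$. For obstacles that are merely smooth the free boundary can be very
irregular \cite{FR21}, and one has to restrict the order of contact. For
$\theta\in(0,1)$, let $\Gamma_\theta$ be the set of those $p\in\Gamma$ for which
\begin{equation}\label{e:Gammatheta}
\liminf_{r\downarrow0}\;r^{-(n+a+2(k+1-\theta))}
\int_{B_r(p)\setminus B_{r/2}(p)}\frac{u_p^2}{|x-p|}\dm>0 .
\end{equation}
This is the set $\Gamma_{\varphi,\theta}(u)$ of \cite{FS22}.

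\begin{theorem}\label{t:Ck}
Let $u$ solve \eqref{e:pb} with $\varphi\in C^{k+1}(\R^n)$, $k\ge2$, and let
$\theta\in(0,1)$. Then $\Gamma_\theta$ is $(n-1)$-rectifiable, and
$\lambda(p)\in\cF$ for all $p\in\Gamma_\theta$ outside a set of Hausdorff
dimension at most $n-2$.
\end{theorem}

The proofs in \cite{FS18,FS22} follow the scheme of Naber and Valtorta
\cite{NV17}, in the form developed for frequency functions in \cite{DMSV18}. They
estimate the spatial oscillation of the frequency, deduce a bound on Jones'
$\beta$-numbers, and then apply the discrete Reifenberg theorem of \cite{NV17}
and the rectifiability criterion of \cite{AT15,NV17}. For $s=\frac12$ and
$\varphi=0$, Franceschini and Serra \cite{FrSe24} found another route, through a
decay dichotomy and a second blow-up. It gives a finer result than
rectifiability, but not the volume bound.

Our argument rests on one observation. Let $V$ be a normalized rescaling of the
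solution at scale $r$, with zero obstacle for simplicity, and let
$w=x\cdot\nabla V-\lambda V$. The monotonicity formula makes $\|w\|^2$ integrable
with respect to $\d r/r$. The obvious bound for the speed at which the
approximate tangent plane turns is $\|w\|$, and this need not be integrable.
However, the horizontal derivatives of $V$ solve a linear equation outside the
contact set and vanish on it. Green's identity therefore gives
\[
\int_{B_1}\de_iw\,\de_jV\dm=\int_{B_1}\de_iV\,\de_jw\dm,\qquad 1\le i,j\le n .
\]
If $V$ is almost invariant in the direction $e_i$, the right-hand side is a
product of \emph{two} small factors. So the plane turns at a quadratic rate
(Proposition~\ref{p:turn}), and an elementary stopping argument puts a fixed
portion of the free boundary on a Lipschitz graph (Proposition~\ref{p:graph}).
Both the volume bound and rectifiability follow from this.

Two smaller devices remove the rest of the technical work. We subtract one
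extension of $\varphi$ that serves all base points at once (Lemma~\ref{l:Ck}),
and we replace the oscillation estimate for the frequency by the commutator
identity \eqref{e:comm}. Apart from textbook facts, we quote only the basic
H\"older estimate for the derivatives of the solution (Theorem~\ref{t:reg}).

Several ingredients come from earlier work. Averaging the frequency drop against
a measure of bounded density, and arguing by induction on the frequency, are
ideas of \cite{NV17,DMSV18,FS18}. Stopping at balls of low density goes back to
David--Semmes \cite{DS91} and L\'eger \cite{Le99}, and the last step of our proof
is Federer's dimension reduction. For critical sets of linear equations,
Naber--Valtorta \cite{NV17b} and Lin--Shen \cite{LS22} obtain Lipschitz graphs by
controlling the turning of approximate tangent planes, using spherical harmonics.
Best planes defined by a Gram matrix of derivatives are studied in \cite{NV24}.
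The linear equation for the horizontal derivatives is classical at regular points
\cite{ACS08,CSS08}. Derivatives are also central in Stanbury's work \cite{St26}
on multi-valued $C^1$ harmonic functions, which has applications to the case
$s=\frac12$ and draws its measure estimates from the theory of Dirichlet
minimizers. To our knowledge, the quadratic turning estimate is new for obstacle
problems.

\section{Analytic and $C^{k+1}$ obstacles}\label{s:ext}

Balls are open balls of $\R^{n+1}$, and ``even'' means even in $y$. We write
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(B_1,\m)$; the spaces $L^2$ and $H^1$ on balls are always weighted by $\m$.
We set $\nabla':=(\de_1,\dots,\de_n)$ and $\triangle_a:=\triangle+\frac ay\de_y$.
If $\psi\in C^3(B_t)$ is even, then
$y^{-1}\de_y\psi=\int_0^1\de_y^2\psi(x',\xi y)\,\d\xi$. Hence
\begin{equation}\label{e:even}
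L_a\psi=|y|^a\triangle_a\psi,\qquad
\|\triangle_a\psi\|_{C^1(B_t)}\le C\|\psi\|_{C^3(B_t)},\qquad
|\de_y\psi|\le|y|\,\|\psi\|_{C^2(B_t)} .
\end{equation}

\subsection{Regularity of solutions}

\begin{theorem}[{\cite[Lemma 4.1 and Proposition 4.3]{CSS08}}]\label{t:reg}
There are $\alpha,C>0$, depending only on $n$ and $s$, with the following
property. Let $U\in H^1(B_1)$ be an even solution of \eqref{e:pb} in $B_1$ with
obstacle $\psi\in C^3$. Then $U$, $\nabla'U$ and $y^a\de_yU$ are bounded in
$C^{0,\alpha}(B_{1/2}\cap\{y>0\})$ by $C(\|U\|+\|\psi\|_{C^3})$. The trace
$\de^a_yU$ of $y^a\de_yU$ on $\R^n$ satisfies $\min\{U-\psi,-\de_y^aU\}=0$.
\end{theorem}

In \cite{CSS08} the bound involves $\sup|U|$ in place of $\|U\|$. The version
above follows because $(|U|-\sup|\psi|)_+$ is a subsolution, and so obeys the
local $L^2$--$L^\infty$ estimate \cite[Theorem 2.3.1]{FKS82}.

\subsection{Extension results}

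Let $K\subset\Gamma$ be compact, and let $\Phi$ be an even $C^3$ extension of
$\varphi$ to a neighbourhood of $K$ in $\R^{n+1}$. Set
\[
v:=u-\Phi,\qquad h(p,r):=\|v(p+r\,\cdot)\| .
\]
The function $h$ is continuous. It is positive for $p\in K$, since $p$ is a limit
of points where $v>0$.

\begin{definition}\label{d:adm}
The set $K$ is \emph{admissible} (for $\Phi$) if there are
$\varrho,\theta\in(0,1)$ and $C_0>0$ with the following property. For each
$p\in K$ there is a smooth even solution $P_p$ of $L_aP_p=0$ in $B_\varrho(p)$
such that
\begin{equation}\label{e:adm}
\|(\Phi-P_p)(p+r\,\cdot)\|_{C^3(B_1)}\le C_0\,r^\theta\,h(p,r)
\qquad\text{for }0<r\le\varrho .
\end{equation}
\end{definition}

\begin{lemma}\label{l:analytic}
In the setting of Theorem~\ref{t:analytic}, $\Gamma$ is compact and admissible
for $\Phi=\Ext[\varphi]$.
\end{lemma}

\begin{proof}
Comparison with $u_+$ shows that $u\ge0$. Since $u\not\equiv0$ is a
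supersolution, the weak Harnack inequality \cite[Chapter 3]{HKM93} bounds it from
below by a positive constant on each ball. Thus $\Gamma\subset\{\varphi\ge c\}$
for some $c>0$, and this is a compact subset of $\{\varphi>0\}$. In a complex
neighbourhood of it we have $|\triangle^j\varphi|\le C^{j+1}(2j)!$, while
$|c_j|\le(1-s)^{-j}/(2j)!$. So the series \eqref{e:ext} defines an analytic
function near $\Gamma$. It satisfies $\triangle_a\Phi=0$, because
$\triangle_ay^{2j}=4j(j-s)y^{2j-2}$. Take $P_p=\Phi$.
\end{proof}

\begin{lemma}\label{l:Ck}
In the setting of Theorem~\ref{t:Ck}, $\varphi$ has an even extension
$\Phi\in C^{k+1}(\R^{n+1})$ for which $\Gamma_\theta$ is covered by countably
many admissible sets. Moreover, for $p\in\Gamma_\theta$,
\begin{equation}\label{e:same}
(u_p-v)(p+r\,\cdot)/h(p,r)\to0\quad\text{locally uniformly as }r\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
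Point evaluations span the dual of the space of polynomials on $\R^n$ of degree
at most $k$. So there are finitely many $b_l\in\R$ and $z_l\in\R^n$ such that
$\Ext[P](0,1)=\sum_lb_lP(z_l)$ for all such polynomials $P$. In particular
$\sum_lb_l=1$. Define the even extension operator
\[
\mathscr S[\psi](x',y):=\frac12\sum_lb_l\big(\psi(x'+yz_l)+\psi(x'-yz_l)\big).
\]
Applying the defining identity to $P(x'\pm y\,\cdot)$ gives
$\mathscr S[P]=\Ext[P]$. Set $\Phi:=\mathscr S[\varphi]$ and $P_p:=\Ext[T_p]$.
Then $\Phi-P_p=\mathscr S[\varphi-T_p]$ is of class $C^{k+1}$ and vanishes at $p$
together with its derivatives up to order $k$. Since $k+1\ge3$, we get
\[
\|(\Phi-P_p)(p+r\,\cdot)\|_{C^3(B_1)}\le Cr^{k+1}\quad\text{for }r\le1,
\qquad |u_p-v|\le C|x-p|^{k+1}\quad\text{in }B_1(p),
\]
locally uniformly in $p$. By the first bound, the compact sets
\[
K_j:=\{p\in\Gamma:\ |p|\le j,\ \ h(p,r)\ge r^{k+1-\theta}/j\ \text{ for all }0<r\le1\}
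\]
are admissible. If $p\in\Gamma_\theta$, then \eqref{e:Gammatheta} gives
$\|u_p(p+r\,\cdot)\|\ge c\,r^{k+1-\theta}$ for small $r$. By the second bound the
same holds for $h(p,r)$, with a smaller $c$, and \eqref{e:same} follows. As
$h(p,\cdot)$ is positive and continuous, $p$ belongs to some $K_j$.
\end{proof}

\section{The frequency function}

From now on $K$ is a fixed admissible set, $p\in K$ and $0<r\le\varrho$. We shall
decrease $\varrho$ finitely many times without comment. The constants $C,c>0$ may
depend on $u$, $\Phi$ and $K$, but not on points or radii. Set
$Z:=x\cdot\nabla$ and
\[
v_{p,r}:=\frac{v(p+r\,\cdot)}{h(p,r)},\qquad
\psi_{p,r}:=\frac{(\Phi-P_p)(p+r\,\cdot)}{h(p,r)},\qquad
f_{p,r}:=-\triangle_a\psi_{p,r}.
\]
Then $\|v_{p,r}\|=1$, and $v_{p,r}+\psi_{p,r}$ solves \eqref{e:pb} with obstacle
$\psi_{p,r}|_{\R^n}$. By \eqref{e:even} and \eqref{e:adm},
\begin{equation}\label{e:rhs}
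L_av_{p,r}=|y|^af_{p,r}\ \text{ outside }\Lambda_{p,r}:=(\Lambda-p)/r,
\qquad \|f_{p,r}\|_{C^1(B_1)}\le Cr^\theta .
\end{equation}

\subsection{A symmetry identity}

Write $V=v_{p,r}$ and $f=f_{p,r}$. In $\{y\ne0\}$ we have
\begin{equation}\label{e:derived}
\triangle_aV=f,\qquad \triangle_a\de_iV=\de_if,\qquad \triangle_aZV=Zf+2f .
\end{equation}
Below, $\triangle_a$ always denotes these pointwise values.

\begin{lemma}\label{l:green}
Let $g$ and $\tilde g$ be linear combinations of $V,\de_1V,\dots,\de_nV,ZV$, and
let $\zeta:=(1-|x|^2)_+/2$. Then
\begin{gather}
\|g\|_{H^1(B_2)}\le C\big(\|g\|_{L^2(B_3)}+\|\triangle_ag\|_{L^2(B_3)}\big),
\label{e:cacc}\\
\la Zg,\tilde g\ra=\int\zeta\,\nabla g\cdot\nabla\tilde g\dm
+\la\triangle_ag,\zeta\tilde g\ra .\label{e:green}
\end{gather}
In particular, $Z$ is symmetric up to an error:
\begin{equation}\label{e:sym}
|\la Zg,\tilde g\ra-\la g,Z\tilde g\ra|
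\le\|\triangle_ag\|\,\|\tilde g\|+\|g\|\,\|\triangle_a\tilde g\| .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{t:reg}, $g$ is continuous in $B_4$. It vanishes on
$\Lambda_{p,r}$, because $V|_{\R^n}$ attains its minimum $0$ there and
$y\de_yV=O(|y|^{1-a})$. The difference quotients of $V$ along horizontal
translations and along dilations converge locally uniformly. On compact subsets
of $B_4\setminus\Lambda_{p,r}$ they solve the corresponding equations, with
uniformly bounded right-hand sides. By Caccioppoli's inequality, $g$ therefore
belongs to $H^1_{\rm loc}(B_4\setminus\Lambda_{p,r})$ and is a weak solution of
$L_ag=|y|^a\triangle_ag$ there.

For $\eps>0$ the function $g_\eps:=\operatorname{sign}(g)(|g|-\eps)_+$ vanishes
near $\Lambda_{p,r}$. So we may test the equation with $\chi^2g_\eps$, where
$\chi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. This bounds
$\|g_\eps\|_{H^1(B_2)}$ by the right-hand side of \eqref{e:cacc}. Letting
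$\eps\downarrow0$ we obtain \eqref{e:cacc}, and $g_\eps\to g$ in $H^1(B_2)$. Now
test with $\zeta\tilde g_\eps$ and let $\eps\downarrow0$. Since $\nabla\zeta=-x$
in $B_1$, the result is \eqref{e:green}.
\end{proof}

For $g\in H^1(B_2)$, the map $t\mapsto g(e^t\,\cdot)\in L^2(B_1)$ is of class
$C^1$ near $t=0$, with derivative $Zg$ at $0$. Together with \eqref{e:cacc}, this
justifies all differentiations with respect to $r$ below.

\subsection{Almost monotonicity}

We use the following version of Almgren's frequency:
\[
N(p,r):=r\de_r\log h(p,r)=\la Zv_{p,r},v_{p,r}\ra,\qquad
w_{p,r}:=r\de_rv_{p,r}=Zv_{p,r}-N(p,r)\,v_{p,r}.
\]

\begin{proposition}\label{p:mono}
There is $C_1>0$ such that $I(p,r):=N(p,r)+C_1r^\theta$ satisfies
\begin{equation}\label{e:mono}
0\le I(p,r)\le C,\qquad r\de_rI(p,r)\ge\|w_{p,r}\|^2+r^\theta .
\end{equation}
\end{proposition}

\begin{proof}
Write $V=v_{p,r}$ and $w=w_{p,r}$. Taking $g=\tilde g=V$ in \eqref{e:green} gives
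$N\ge-Cr^\theta$. Since $\la w,V\ra=0$, we have $\la ZV,w\ra=\|w\|^2$. By
\eqref{e:sym}, \eqref{e:derived} and \eqref{e:rhs},
\[
r\de_rN=\la Zw,V\ra+\la ZV,w\ra
\ge2\|w\|^2-Cr^\theta(1+|N|+\|w\|)\ge\|w\|^2-Cr^\theta(1+|N|).
\]
Hence $\de_r\log(N+C')\ge-Cr^{\theta-1}$ for a suitable constant $C'$. Integrate
from $r$ to $\varrho$. As $N(\cdot,\varrho)$ is continuous on the compact set
$K$, we find $|N|\le C$. Now \eqref{e:mono} holds for $C_1$ large.
\end{proof}

The bound on $N$ gives $h(p,tr)\le t^Ch(p,r)$ for $t\ge1$ and $tr\le\varrho$.
Consequently, for such $t$ and for $q\in K\cap B_r(p)$,
\begin{equation}\label{e:doub}
\|v_{p,r}\|_{L^2(B_t)}\le C_t,\qquad
\|\psi_{p,r}\|_{C^3(B_t)}+\|f_{p,r}\|_{C^1(B_t)}\le C_t\,r^\theta,\qquad
h(q,r)\le Ch(p,r).
\end{equation}
Define the \emph{frequency drop} $W(p,r):=I(p,4r)-I(p,r)$. By \eqref{e:mono},
\begin{equation}\label{e:W}
W(p,r)\ge r^\theta,\qquad \lim_{r\downarrow0}W(p,r)=0,\qquad
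\int_0^\varrho W(p,r)\,\frac{\d r}r\le C .
\end{equation}

\begin{lemma}\label{l:defect}
There is $t\in[3,4]$ such that $\lambda:=N(p,tr)$ satisfies
\[
\|Zv_{p,r}-\lambda v_{p,r}\|_{H^1(B_2)}^2\le C\,W(p,r).
\]
\end{lemma}

\begin{proof}
By \eqref{e:mono} there is $t\in[3,4]$ with $\|w_{p,tr}\|^2\le CW(p,r)$. After
rescaling, and since $h(p,tr)\le Ch(p,r)$, this gives
$\|Zv_{p,r}-\lambda v_{p,r}\|^2_{L^2(B_3)}\le CW(p,r)$. Apply \eqref{e:cacc}. By
\eqref{e:derived}, \eqref{e:doub} and \eqref{e:W}, its last term is at most
$Cr^\theta\le CW(p,r)^{1/2}$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{l:cpt}
Let $p_j\in K$, $r_j\to0$ and $V_j:=v_{p_j,r_j}$. Along a subsequence, $V_j$,
$\nabla'V_j$ and $y^a\de_yV_j$ converge locally uniformly in $\{y\ge0\}$. The
even limit $V$ of $V_j$ satisfies
\[
\|V\|=1,\qquad L_aV=0\ \text{ in }\{y>0\},\qquad
\min\{V,-\de_y^aV\}=0\ \text{ on }\R^n,\qquad \|\nabla'V\|>0 .
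\]
If $q_j\in K$ and $(q_j-p_j)/r_j\to z$, then $V(z)=\de_y^aV(z)=0$. In particular
this holds for $z=0$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:reg} to $V_j+\psi_{p_j,r_j}$ on large balls, using
\eqref{e:doub}. By \eqref{e:even} and \eqref{e:doub}, the terms coming from
$\psi_{p_j,r_j}$ tend to zero. This gives the convergence and the first three
properties. A point of $\Gamma$ is a limit of points where $v>0$, so
$v=\de_y^av=0$ on $\Gamma$, and this passes to the limit. Finally, if
$\nabla'V=0$ in $B_1$, then $y^a\de_yV$ is constant in $B_1\cap\{y>0\}$. Since
$V(0)=\de_y^aV(0)=0$, this forces $V=0$ in $B_1$, a contradiction.
\end{proof}

We record two consequences. First, after decreasing $\varrho$,
\begin{equation}\label{e:nondeg}
c\le\|\nabla'v_{p,r}\|\le C .
\end{equation}
Second, suppose that $p_j=p$ for all $j$. By Lemma~\ref{l:defect} and
\eqref{e:W}, $ZV=I(p,0^+)V$ in $B_1$. This holds everywhere, because $V$ is
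analytic in $\{y>0\}$. In the settings of Theorems~\ref{t:analytic} and
\ref{t:Ck}, these limits are the blow-ups at $p$ up to a positive factor, by
$u_p=v$ and by \eqref{e:same} respectively. We call them blow-ups too. Thus
$\lambda(p)=I(p,0^+)$.

\section{Main estimates}

Let $\sigma\in(0,1)$. A set $Q\subset B_r(p)\cap\R^n$ is \emph{$\sigma$-spanning}
in $B_r(p)$ if it contains points $q_0,\dots,q_{n-1}$ such that each $q_i$,
$i\ge1$, has distance at least $\sigma r$ from the affine span of the preceding
ones. If $Q$ is not $\sigma$-spanning, then it lies within $\sigma r$ of an
affine subspace of dimension $n-2$ (for $n=1$, it is empty). In that case, for a
dimensional constant $C_n\ge1$,
\begin{equation}\label{e:cover}
Q\text{ is covered by at most }C_n\sigma^{2-n}\text{ balls of radius }\sigma r
\text{ with centres in }Q .
\end{equation}
We apply this notion to the sets
\[
Q_\kappa(p,r):=\{q\in K\cap B_r(p):\ W(q,r)\le\kappa\}.
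\]

\subsection{The turning estimate}

The role of the approximate tangent plane is played by the $n\times n$ matrix
\[
A_{ij}(p,r):=\frac{\la\de_iv_{p,r},\de_jv_{p,r}\ra}{\|\nabla'v_{p,r}\|^2}.
\]
It is symmetric and positive semidefinite, and its trace is $1$. We measure
matrices in the operator norm.

\begin{proposition}\label{p:turn}
Suppose that $Q_\kappa(p,r)$ is $\sigma$-spanning in $B_r(p)$, and let
$V=v_{p,r}$. Then there are $z_0\in B_1\cap\R^n$, $|\lambda_0|\le C$ and an
$(n-1)$-dimensional subspace $T\subset\R^n$ such that
\begin{equation}\label{e:inv}
\|(x-z_0)\cdot\nabla V-\lambda_0V\|+\|e\cdot\nabla V\|\le C_\sigma\sqrt\kappa
\qquad\text{for all }e\in T\text{ with }|e|\le1 .
\end{equation}
Moreover,
\begin{equation}\label{e:turn}
|r\de_rA(p,r)|\le C_\sigma\sqrt{\kappa\,W(p,r)} .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} Let $q_0,\dots,q_{n-1}$ be the spanning points. Set
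$z_i:=(q_i-p)/r$ and $Z_i:=(x-z_i)\cdot\nabla$. Since $B_1\subset B_2(z_i)$,
Lemma~\ref{l:defect} at $q_i$ and \eqref{e:doub} give numbers $|\lambda_i|\le C$
for which $w_i:=Z_iV-\lambda_iV$ satisfies
$\|w_i\|_{H^1(B_1)}\le C\sqrt\kappa$. The commutator of $Z_0$ and $Z_i$ is
$(z_i-z_0)\cdot\nabla$. Hence, in $\{y\neq0\}$,
\begin{equation}\label{e:comm}
(z_i-z_0)\cdot\nabla V=(Z_0-\lambda_0)w_i-(Z_i-\lambda_i)w_0 ,
\end{equation}
and so $\|(z_i-z_0)\cdot\nabla V\|\le C\sqrt\kappa$. Let $T$ be the span of the
vectors $z_i-z_0$. Every unit vector of $T$ is a combination of them with
coefficients bounded in terms of $n$ and $\sigma$. This proves \eqref{e:inv}.

\smallskip
\noindent\textbf{2.} Choose orthonormal coordinates in $\R^n$ such that
$e_1,\dots,e_{n-1}$ span $T$. Write $W=W(p,r)$, take $\lambda$ from
Lemma~\ref{l:defect} at $p$, and set $w:=ZV-\lambda V$. Then
$\|\nabla w\|\le C\sqrt W$. Put
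\[
V_t:=e^{-\lambda t}V(e^t\,\cdot),\qquad G_{ij}(t):=\la\de_iV_t,\de_jV_t\ra .
\]
Then $A(p,e^tr)=G(t)/\tr G(t)$. Denoting by a dot the derivative at $t=0$,
\[
\dot G_{ij}=\la\de_iw,\de_jV\ra+\la\de_iV,\de_jw\ra .
\]
In particular $|\tr\dot G|\le C\sqrt W$. Since
$\de_iw=Z\de_iV+(1-\lambda)\de_iV$, we can apply \eqref{e:sym} to $\de_iV$ and
$\de_jV$. With \eqref{e:rhs} and \eqref{e:nondeg} this yields
\[
|\la\de_iw,\de_jV\ra-\la\de_iV,\de_jw\ra|\le Cr^\theta\le C\sqrt{\kappa W},
\]
where we used \eqref{e:W} at $p$ and at $q_0$. For $i<n$ and any $j$,
\eqref{e:inv} now gives
\[
|\dot G_{ij}|\le2\|\de_iV\|\,\|\de_jw\|+C\sqrt{\kappa W}\le C_\sigma\sqrt{\kappa W},
\qquad |G_{ij}(0)|\le C_\sigma\sqrt\kappa .
\]
By \eqref{e:nondeg} it follows that, for $i<n$,
\[
|r\de_rA_{ij}|=\bigg|\frac{\dot G_{ij}}{\tr G}
-\frac{G_{ij}\,\tr\dot G}{(\tr G)^2}\bigg|\le C_\sigma\sqrt{\kappa W}.
\]
The remaining entries obey the same bound, because $A$ is symmetric and
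$\tr A\equiv1$.
\end{proof}

\subsection{Two-dimensional limits}

The next lemma contains the classification of planar homogeneous solutions. This
is known \cite[Proposition A.1]{FS18}, and we include a short proof.

\begin{lemma}\label{l:rigid}
Suppose that $Q_{1/j}(p_j,r_j)$ is $\sigma$-spanning in $B_{r_j}(p_j)$ for every
$j$. Then $r_j\to0$. Every limit $V$ given by Lemma~\ref{l:cpt} is homogeneous of
some degree $\lambda\in\cF$, and is invariant under the translations of an
$(n-1)$-dimensional subspace $T\subset\R^n$. Moreover, $T$ contains every
$z\in\R^n$ with $V(z)=\de_y^aV(z)=0$.
\end{lemma}

\begin{proof}
By \eqref{e:W}, $r_j\to0$. Pass to the limit in \eqref{e:inv} along a
subsequence, and use that $V$ is analytic in $\{y>0\}$. We find that $V$ is
invariant along a subspace $T$ of dimension $n-1$, and homogeneous of some degree
$\lambda$ about a point $z_0\in\R^n$. Since $\nabla'V\not\equiv0$ is continuous,
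$\lambda\ge1$. Let $\nu\in\R^n$ be a unit normal to $T$, and write
$(x-z_0)\cdot\nu=\rho\cos\vartheta$ and $y=\rho\sin\vartheta$. Then
$V=\rho^\lambda g(\vartheta)$ in $\{y>0\}$, where $g\not\equiv0$ solves
\begin{equation}\label{e:ode}
g'=(\sin\vartheta)^{-a}\gamma,\qquad
\gamma'=-\lambda(\lambda+a)(\sin\vartheta)^a g\qquad\text{in }(0,\pi).
\end{equation}
The coefficients are integrable. So $g$ and $\gamma$ extend continuously to
$[0,\pi]$ and have no common zero there. On the two components of
$\R^n\setminus(z_0+T)$, the pair $(V,\de_y^aV)$ equals
\[
\big(\rho^\lambda g(0),\ \rho^{\lambda+a-1}\gamma(0)\big)\qquad\text{and}\qquad
\big(\rho^\lambda g(\pi),\ -\rho^{\lambda+a-1}\gamma(\pi)\big).
\]
Hence all common zeros of $V$ and $\de_y^aV$ lie in $z_0+T$. The origin is one of
them, so $z_0\in T$, and $V$ is homogeneous about the origin.

It remains to show that $\lambda\in\cF$. Since $\min\{V,-\de_y^aV\}=0$, at each
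endpoint of $[0,\pi]$ one of two cases occurs: either $\gamma=0$ there and $g>0$
nearby, or $g=0$ there and $g<0$ nearby. At $\vartheta=0$, set $\alpha:=0$ in the
first case and $\alpha:=s$ in the second. Define $\beta$ in the same way at
$\vartheta=\pi$. Let $J_l$ be the Jacobi polynomial of degree $l$ for the weight
$(1-t)^{2\alpha-s}(1+t)^{2\beta-s}$ on $(-1,1)$, and put
\[
g_l:=(1-t)^\alpha(1+t)^\beta J_l(t),\qquad t=\cos\vartheta .
\]
In the variable $t$, \eqref{e:ode} reads
$(1-t^2)g_{tt}-(1+a)tg_t+\lambda(\lambda+a)g=0$. By Jacobi's differential
equation \cite[\S4.2]{Sz75}, $g_l$ solves it with $l+\alpha+\beta$ in place of
$\lambda$. It also satisfies the same Dirichlet or Neumann conditions as $g$.

The functions $g_l$ are complete in $L^2((\sin\vartheta)^a\d\vartheta)$, so $g$
is not orthogonal to one of them. For this $l$ the two eigenvalues agree. As
$\lambda+a>0$, we get $\lambda=l+\alpha+\beta$, and $g$ is a multiple of $g_l$.
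Thus $g$ changes sign exactly $l$ times, so $l$ is even if $\alpha=\beta$ and odd
otherwise. Finally, $l=0$ would make $V$ a multiple of $1$ or of $|y|^{2s}$,
contradicting $\nabla'V\not\equiv0$. Hence $\lambda\in\cF$.
\end{proof}

\begin{corollary}\label{c:flat}
For all $\sigma,\tau\in(0,1)$ there is $\eta>0$ such that, if $Q_\eta(p,r)$ is
$\sigma$-spanning in $B_r(p)$, then
\[
|A(p,r)(q-p)|\le\tau r\qquad\text{for all }q\in K\cap B_r(p).
\]
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $p_j,r_j,q_j$ with $\eta=1/j$. Along a
subsequence, $v_{p_j,r_j}\to V$ and $z_j:=(q_j-p_j)/r_j\to z$. By
Lemmas~\ref{l:cpt} and \ref{l:rigid}, $z\in T$, so that $z\cdot\nabla V=0$. Hence
$A(p_j,r_j)z_j\to0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection{Lipschitz graphs}

The following proposition will be used with $\delta>0$ for the volume bound and
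with $\delta=0$ for rectifiability.

\begin{proposition}\label{p:graph}
There are constants $\eta,c>0$ and $L\ge1$ with the following property. Let
$0<R\le\varrho$, $0\le\delta\le R$, $\ell\in\R$ and $p_0\in K$. Let
$S\subset K\cap B_R(p_0)$ be a Borel set on which $I(\cdot,R)\le\ell$, and let
$\mu$ be a Borel measure concentrated on $S$ with $\mu(S)\ge R^{n-1}/2$. Assume
that, for all $p\in K$ and all positive $r\in[\delta,R]$,
\begin{equation}\label{e:hyp}
\mu(B_r(p))\le r^{n-1},\qquad
\mu\big(\{q\in S\cap B_r(p):I(q,r)\le\ell-\eta\}\big)\le\eta\,r^{n-1}.
\end{equation}
Then there are a Borel set $F\subset S$ with $\mu(F)\ge cR^{n-1}$ and a unit
vector $\nu\in\R^n$ such that
\begin{equation}\label{e:cone}
|(p-q)\cdot\nu|\le\tfrac12|p-q|
\end{equation}
whenever $p,q\in F$ and $|p-q|\ge L\delta$.
\end{proposition}

\begin{proof}
Set $\tau:=1/(6n)$. Partition $S$ into a dimensional number of Borel sets of
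diameter less than $R/4$, on each of which $A(\cdot,R/4)$ oscillates by at most
$\tau$. One of these sets, $E$, has $\mu(E)\ge4cR^{n-1}$ with $c=c(n)\in(0,1)$.
Let $A_0$ be a value of $A(\cdot,R/4)$ on $E$. Let $\nu$ be a unit eigenvector of
$A_0$ for its largest eigenvalue, which is at least $1/n$. With $C_n$ as in
\eqref{e:cover}, define the dimensional constants
\[
\eps:=6^{1-n}c,\qquad \sigma:=\eps/(4C_n),\qquad L:=1/\sigma .
\]
We take $\eta\le\eps/4$ small enough for Corollary~\ref{c:flat}, and decrease it
once more in Step~3. If $L\delta\ge R/4$ we can take $F=E$, so we assume
$L\delta<R/4$.

\smallskip
\noindent\textbf{1. The averaged frequency drop.} For $q\in S$ and $r\le R/4$,
set $W^*(q,r):=W(q,r)$ if $I(q,r)>\ell-\eta$, and $W^*(q,r):=0$ otherwise. The
function $I^*(r):=\max\{I(q,r),\ell-\eta\}$ is nondecreasing, takes values in
$[\ell-\eta,\ell]$ for $r\le R$, and satisfies $W^*(q,r)\le I^*(4r)-I^*(r)$.
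Therefore
\[
W^*(q,r)\le\eta,\qquad \int_0^{R/4}W^*(q,r)\,\frac{\d r}r\le\eta\log4\le2\eta .
\]
Set $b(p,r):=r^{1-n}\int_{B_r(p)}W^*(q,r)\,\d\mu(q)$. By Fubini's theorem and
\eqref{e:hyp},
\[
\int_S\int_\delta^{R/4}b(p,r)\,\frac{\d r}r\,\d\mu(p)
=\int_S\int_\delta^{R/4}\frac{\mu(B_r(q))}{r^{n-1}}\,W^*(q,r)\,\frac{\d r}r\,\d\mu(q)
\le2\eta R^{n-1}.
\]
By Chebyshev's inequality, the set
\[
E':=\Big\{p\in E:\ \int_\delta^{R/4}b(p,r)\,\frac{\d r}r\le\frac\eta c\Big\}
\]
has $\mu(E')\ge2cR^{n-1}$.

\smallskip
\noindent\textbf{2. Balls of large density.} Let $p\in S$ and
$L\delta<r\le R/4$, and suppose that $\mu(B_r(p))>\eps r^{n-1}$. Set
$\kappa:=\min\{\eta,4b(p,r)/\eps\}$. Remove from $S\cap B_r(p)$ the points where
$I(\cdot,r)\le\ell-\eta$ and those where $W^*(\cdot,r)>4b(p,r)/\eps$. By
\eqref{e:hyp} and Chebyshev's inequality, each of these two sets has measure at
most $\eps r^{n-1}/4$. The remaining points belong to $Q_\kappa(p,r)$, so
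\[
\mu(Q_\kappa(p,r))\ge\eps r^{n-1}/2>C_n\sigma^{2-n}(\sigma r)^{n-1}.
\]
Since $\sigma r>\delta$, it follows from \eqref{e:cover} and \eqref{e:hyp} that
$Q_\kappa(p,r)$ is $\sigma$-spanning. Proposition~\ref{p:turn} and
Corollary~\ref{c:flat} now give
\begin{equation}\label{e:heavy}
|r\de_rA(p,r)|\le C\sqrt{b(p,r)\,W(p,r)},\qquad
|A(p,r)(q-p)|\le\tau r\quad\text{for }q\in K\cap B_r(p),
\end{equation}
where $C$ does not depend on $\eta$.

\smallskip
\noindent\textbf{3. The cone condition.} For $p\in E'$, let $r_p$ be the largest
$r\in(L\delta,R/4]$ with $\mu(B_r(p))\le\eps r^{n-1}$. The maximum is attained
because the balls are open. If there is no such $r$, set $r_p:=L\delta$. Then
\eqref{e:heavy} holds for all $r\in(r_p,R/4]$. For these $r$, the Cauchy--Schwarz
inequality, the definition of $E'$ and \eqref{e:W} yield
\[
|A(p,r)-A(p,R/4)|
\le C\Big(\int_r^{R/4}b(p,t)\,\frac{\d t}t\Big)^{1/2}
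\Big(\int_r^{R/4}W(p,t)\,\frac{\d t}t\Big)^{1/2}\le C\sqrt\eta .
\]
Fix $\eta$ so that the last term is at most $\tau$. Then
$|A(p,r)-A_0|\le2\tau$, and for $q\in E\cap B_r(p)$ we obtain from
\eqref{e:heavy}
\[
|(q-p)\cdot\nu|\le n\,|A_0(q-p)|\le3n\tau r=r/2 .
\]
Recall that $E$ has diameter less than $R/4$. Letting $r\downarrow|p-q|$, we
conclude that
\begin{equation}\label{e:cone2}
\text{\eqref{e:cone} holds whenever $p\in E'$, $q\in E$ and $|p-q|\ge r_p$.}
\end{equation}

\smallskip
\noindent\textbf{4. Balls of small density.} We cover the set
$E'':=\{p\in E':r_p>L\delta\}$ greedily. Choose $p_1,p_2,\dots$ in turn among the
points of $E''$ not covered by the previously chosen balls $B_{r_j}(p_j)$, where
$r_j:=r_{p_j}$. Each time, take a point whose radius is at least half the
supremum of the radii of the uncovered points. For $j<i$ we then have
$|p_i-p_j|\ge r_j\ge r_i/2$. If the process does not stop, then $r_i\to0$,
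because $E$ is bounded. So in any case the balls cover $E''$.

Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\nu^\perp$. By
\eqref{e:cone2},
\[
|\Pi p_i-\Pi p_j|\ge\tfrac12|p_i-p_j|\ge(r_i+r_j)/6\qquad\text{for }i\ne j .
\]
The $(n-1)$-dimensional discs with centres $\Pi p_i$ and radii $r_i/6$ are
therefore disjoint, and they lie in a disc of radius $R$. Hence
\[
\sum_i\mu(B_{r_i}(p_i))\le\eps\sum_ir_i^{n-1}\le\eps\,6^{n-1}R^{n-1}=cR^{n-1}.
\]
The set $F:=E'\setminus\bigcup_iB_{r_i}(p_i)$ has $\mu(F)\ge cR^{n-1}$, and
$r_p=L\delta$ for $p\in F$. We conclude by \eqref{e:cone2}.
\end{proof}

\subsection{Proof of Theorems~\ref{t:analytic} and \ref{t:Ck}}

By Lemmas~\ref{l:analytic} and \ref{l:Ck}, it is enough to prove the three
conclusions of Theorem~\ref{t:analytic} with the admissible set $K$ in place of
$\Gamma$. Let $\eta,c,L$ be as in Proposition~\ref{p:graph}.

\smallskip
\noindent\textbf{1. The volume bound.} Let $0<\delta\le\varrho$, and let
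$X\subset K$ be a $\delta$-separated set. For $\ell\in\R$ define the finite number
\[
M(\ell):=\sup\Big\{(\delta/r)^{n-1}\,\#\{q\in X\cap B_r(p):I(q,r)\le\ell\}\ :\
p\in K,\ \delta\le r\le\varrho\Big\}.
\]
We claim that, with $C$ independent of $\delta$, $X$ and $\ell$,
\begin{equation}\label{e:rec}
M(\ell)\le\max\{M(\ell-\eta)/\eta,\ C\}.
\end{equation}
Suppose that $M:=M(\ell)>M(\ell-\eta)/\eta$. Choose a ball $B_R(p_0)$ that
realizes at least half of the supremum $M$. Let
$S:=\{q\in X\cap B_R(p_0):I(q,R)\le\ell\}$, and let $\mu$ give mass
$\delta^{n-1}/M$ to each point of $S$. Then $\mu(S)\ge R^{n-1}/2$. Since $I$ is
nondecreasing in $r$, the two bounds in \eqref{e:hyp} follow from the definitions
of $M(\ell)$ and $M(\ell-\eta)$.

Let $F$ be given by Proposition~\ref{p:graph}. By \eqref{e:cone}, a maximal
$L\delta$-separated subset of $F$ projects injectively onto an
$(L\delta/2)$-separated subset of $\nu^\perp$. So it has at most
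$C(R/\delta)^{n-1}$ points. A ball of radius $L\delta$ contains at most $C$
points of $X$, whence $\#F\le C(R/\delta)^{n-1}$. Thus
$cR^{n-1}\le\mu(F)\le CR^{n-1}/M$, which proves \eqref{e:rec}.

By \eqref{e:mono}, $I$ is bounded and $M(\ell)=0$ for $\ell<0$. A bounded number
of applications of \eqref{e:rec} therefore gives
\[
\#(X\cap B_r(p))\le C(r/\delta)^{n-1}\qquad\text{for }p\in K,\ \delta\le r\le\varrho .
\]
Take $X$ maximal. Then the $\delta$-neighbourhood of $K$ is covered by
$C\delta^{1-n}$ balls of radius $2\delta$, so its volume is at most $C\delta^2$.
For $\varrho<\delta<1$ this bound is trivial. Letting $\delta\downarrow0$, we
also obtain
\begin{equation}\label{e:ahlfors}
\cH^{n-1}(K\cap B_r(p))\le Cr^{n-1}\qquad\text{for }p\in K,\ r\le\varrho .
\end{equation}

\smallskip
\noindent\textbf{2. Rectifiability.} Since $\cH^{n-1}(K)<\infty$, the set $K$ is
the union of a rectifiable set and a Borel set $K'$ that meets every
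$(n-1)$-dimensional Lipschitz graph in an $\cH^{n-1}$-null set
\cite[Chapter 15]{Ma95}. Suppose that $\cH^{n-1}(K')>0$. Then, for some rational
numbers $\ell$ and $\varrho'\le\varrho$, the set
\[
S':=\{q\in K':\ \ell-\eta<I(q,0^+),\ \ I(q,\varrho')\le\ell\}
\]
has positive measure. By \eqref{e:ahlfors}, the number
\[
M:=\sup\{r^{1-n}\cH^{n-1}(S'\cap B_r(p)):\ p\in K,\ r\le\varrho'\}
\]
is positive and finite. Choose $B_R(p_0)$ realizing at least half of it. Let
$S:=S'\cap B_R(p_0)$, and let $\mu$ be the restriction of $M^{-1}\cH^{n-1}$ to
$S$. Proposition~\ref{p:graph} applies with $\delta=0$, because the second set in
\eqref{e:hyp} is empty. It gives $F\subset K'$ of positive measure on which
\eqref{e:cone} holds for all pairs of points. So $F$ lies on a Lipschitz graph
over $\nu^\perp$, a contradiction.

\smallskip
\noindent\textbf{3. The values of the frequency.} Let $\Sigma$ be the set of
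points of $K$ at which no blow-up has the form described in
Lemma~\ref{l:rigid}. Then $\lambda(p)\in\cF$ for $p\in K\setminus\Sigma$. Fix
$\sigma\in(0,1)$. For integers $j\ge1/\varrho$, let $\Sigma_j$ be the set of
those $p\in K$ such that, for all $r\le1/j$,
\[
W(p,r)\le1/j\quad\text{and}\quad
Q_{1/j}(p,r)\text{ is not $\sigma$-spanning in }B_r(p).
\]
The second property becomes weaker as $j$ increases. If $p\in\Sigma$, it holds
for all large $j$, since otherwise Lemma~\ref{l:rigid} would apply with $p_j=p$.
The first property, however, must be arranged with the same threshold, and we do
so by separating the two parameters. For $i\ge j$ let $\Sigma_{j,i}$ be the set
of those $p\in K$ such that, for all $r\le1/i$,
\[
W(p,r)\le1/j\quad\text{and}\quad
Q_{1/j}(p,r)\text{ is not $\sigma$-spanning in }B_r(p).
\]
Given $p\in\Sigma$, first choose $j$ so that the second property holds for all
$r\le1/j$. Then choose $i\ge j$ so that the first holds for all $r\le1/i$, which
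is possible by \eqref{e:W}. Thus $\Sigma\subset\bigcup_{i\ge j}\Sigma_{j,i}$.

For $p\in\Sigma_{j,i}$ and $r\le1/i$ we have
$\Sigma_{j,i}\cap B_r(p)\subset Q_{1/j}(p,r)$, so this set is not
$\sigma$-spanning. If $n=1$ it is therefore empty, and $\Sigma=\emptyset$. If
$n\ge2$, iterating \eqref{e:cover} covers it by $(C_n\sigma^{2-n})^m$ balls of
radius $\sigma^mr$, for every $m$. Hence each $\Sigma_{j,i}$, and so $\Sigma$,
has Hausdorff dimension at most
\[
n-2+\frac{\log C_n}{\log(1/\sigma)} .
\]
The set $\Sigma$ does not depend on $\sigma$, and we conclude by letting
$\sigma\downarrow0$.\qed

\end{document}
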